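\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Hred}{H^{\mathrm{red}}(c)}
\newcommand{\End}{\operatorname{End}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}

\title{Triangular braidings and operators on the tensor algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ufer's characterization of right triangular
braidings by pointed Hopf algebras with abelian coradical, including
its statement about the reduced FRT Hopf algebra. Our tool is the
observation that this Hopf algebra acts faithfully on the tensor
algebra. For right triangular braidings we also construct it directly
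as an algebra of operators.
\end{abstract}

\section{Introduction}

Triangular braidings were introduced by Ufer \cite{UferPBW} as the
setting of a PBW theorem. In \cite[Section 5]{Ufer} he proved that a
braiding $c$ on a finite-dimensional space $M$ is right triangular if
and only if it comes from a Yetter-Drinfeld structure over a pointed
Hopf algebra whose grouplike elements commute and act diagonally on
$M$. Moreover, the reduced FRT Hopf algebra $\Hred$ is then such a Hopf
algebra. We reprove this theorem in full, over an arbitrary field
(Theorem \ref{thm_main}).

Ufer's proof, the only earlier one we know, extends Radford's work
\cite{Radford} on the reduced FRT bialgebra. Its main task is to
establish relations in $\Hred$, and this is done by finding coideals
that annihilate both $M$ and $M^*$. The dual module is what makes this
laborious: one has to regard $M^*$ as a dual comodule, identify the
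inverse of the braiding of $M$ with $M^*$, and transport a flag through
it. Pointedness is then obtained from two filtrations, and
commutativity of the coradical from a further coideal argument.

We show that duals can be avoided, because $\Hred$ acts faithfully on
the tensor algebra $T(M)$ (Lemma \ref{lem_faithful}). The reason is
simply that the inverse of a matrix is a polynomial in that matrix.
Relations can therefore be read off from operators on $T(M)$. For a
right triangular braiding the generators below the diagonal act as
zero, and those on the diagonal act by diagonal matrices. So the former
vanish and the latter commute, and one filtration finishes the proof.
For the converse we keep Ufer's argument, arranged as a single
induction.

Several of the ideas have a history. Triangular matrices of generators
appear in \cite{FRT}, and their use for proving pointedness is taken
from \cite{Radford,Ufer}. Annihilators of all tensor powers of a module
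were studied by Rieffel \cite{Rieffel} and by Passman and Quinn
\cite{PQ}; see also \cite{BB}. Lemma \ref{lem_faithful} is an
elementary instance of the known principle that finiteness conditions
force a biideal to be a Hopf ideal; see Nichols \cite{Nichols} and
Skryabin \cite[Section 10]{Skryabin}. Bialgebras that act on $T(M)$ and
preserve a braiding are studied in \cite{BT}. None of the results of
these papers is used below.

Section \ref{sect_FRT} collects the definitions needed to state the
theorem. Sections \ref{sect_faithful} and \ref{sect_pointed} contain
one lemma each, and Section \ref{sect_triang} contains the theorem.
Section \ref{sect_operators} is a supplement. It builds the required
Hopf algebra from scratch, so that the existence of the FRT Hopf
algebra is needed only for the part of the theorem that mentions
$\Hred$.

We work over a field $k$, and $M$ is always a finite-dimensional vector
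space, with a basis $m_1,\ldots,m_n$. Modules and comodules are left
ones. We write $\Delta(h)=h_{(1)}\ot h_{(2)}$ and
$\delta(m)=m_{(-1)}\ot m_{(0)}$, and $G(H)$ for the set of grouplike
elements of $H$.

\section{The FRT Hopf algebra and its right radical}
\label{sect_FRT}

This section only fixes notation. The conventions are those of
\cite{Ufer}.

\begin{defn}
A \emph{braided vector space} is a pair $(M,c)$, where $c$ is an
automorphism of $M\ot M$ with $c_1c_2c_1=c_2c_1c_2$. Here $c_s$ denotes
$c$ acting on the tensor factors $s$ and $s+1$. Define
$L_{ij}\in\End(M)$ by
\[ c(m_i\ot m)=\sum_j L_{ij}(m)\ot m_j. \]
The pair $(M,c)$ is \emph{rigid} if the map
\[ c^\flat:M^*\ot M\to M\ot M^*,\qquad
   \varphi\ot m_i\mapsto\sum_j m_j\ot(\varphi\circ L_{ij}), \]
which does not depend on the basis, is bijective.
\end{defn}

\begin{defn}
A module and comodule $M$ over a bialgebra $H$ is a
\emph{Yetter-Drinfeld module} if for all $h\in H$ and $m\in M$
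\begin{equation}\label{eq_YD}
(h_{(1)}m)_{(-1)}h_{(2)}\ot(h_{(1)}m)_{(0)}
 =h_{(1)}m_{(-1)}\ot h_{(2)}m_{(0)}.
\end{equation}
Its \emph{induced braiding} is $m\ot m'\mapsto m_{(-1)}m'\ot m_{(0)}$.
\end{defn}

The \emph{coefficients} $t_{ij}\in H$ of a coaction are given by
$\delta(m_i)=\sum_j t_{ij}\ot m_j$. They satisfy
\begin{equation}\label{eq_matrix}
\Delta(t_{ij})=\sum_l t_{il}\ot t_{lj},\qquad \eps(t_{ij})=\delta_{ij}.
\end{equation}
If $H$ has an antipode $S$, the matrix $(S(t_{ij}))$ is therefore
inverse to $(t_{ij})$. A Yetter-Drinfeld structure induces $c$ exactly
when each $t_{ij}$ acts on $M$ as $L_{ij}$.

\begin{defn}
A Hopf algebra $A$ is \emph{coquasitriangular} if it is equipped with a
convolution invertible form $r:A\ot A\to k$ such that
\begin{align}
r(ab\ot h)&=r(a\ot h_{(1)})\,r(b\ot h_{(2)}),
   & r(1\ot h)&=\eps(h),\label{eq_r1}\\
r(a\ot gh)&=r(a_{(2)}\ot g)\,r(a_{(1)}\ot h),
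   & r(a\ot 1)&=\eps(a),\label{eq_r2}
\end{align}
\begin{equation}\label{eq_r3}
r(a_{(1)}\ot h_{(1)})\,a_{(2)}h_{(2)}
 =h_{(1)}a_{(1)}\,r(a_{(2)}\ot h_{(2)}).
\end{equation}
\end{defn}

To a rigid braided vector space one associates the \emph{FRT Hopf
algebra} $H(c)$, constructed by Lyubashenko \cite{Lyubashenko} for
symmetries and by Schauenburg in general. We need the following
properties of the construction, and no universal property.

\begin{thm}[{\cite[Theorem 3.2.9, Lemma 3.2.11]{Schauenburg}}]
\label{thm_FRT}
Let $(M,c)$ be rigid. Then $A=H(c)$ is a coquasitriangular Hopf algebra
coacting on $M$ in such a way that
\[ c(m\ot m')=r(m'_{(-1)}\ot m_{(-1)})\,m'_{(0)}\ot m_{(0)}. \]
The coefficients $t_{ij}$ and the elements $S(t_{ij})$ generate $A$ as
an algebra.
\end{thm}

The antipode of a coquasitriangular Hopf algebra is bijective
\cite{Doi}, so the finite dual of $A$ with the opposite product is a
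Hopf algebra. By \eqref{eq_r1} and \eqref{eq_r2}, the map
$h\mapsto r(-\ot h)$ is a morphism from $A$ to this Hopf algebra. Its
kernel, the \emph{right radical}
\[ J=\{h\in A\mid r(A\ot h)=0\}, \]
is thus a Hopf ideal.

\begin{defn}[\cite{Ufer}]
The \emph{reduced FRT Hopf algebra} is $\Hred=A/J$.
\end{defn}

The formula $hm=r(m_{(-1)}\ot h)\,m_{(0)}$ defines an action of $A$ on
$M$ by \eqref{eq_r2}. It satisfies \eqref{eq_YD} by \eqref{eq_r3}, and
the induced braiding is $c$. Since $JM=0$, the space $M$ is also a
Yetter-Drinfeld module over $\Hred$ with induced braiding $c$.

\section{The action on the tensor algebra}
\label{sect_faithful}

A bialgebra acting on $M$ acts on $T(M)=\bigoplus_{d\ge0}M^{\ot d}$
through its comultiplication, and through its counit in degree zero.
The following lemma is the key to our proof.

\begin{lem}\label{lem_faithful}
If $(M,c)$ is rigid, then $\Hred$ acts faithfully on $T(M)$.
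\end{lem}

\begin{proof}
Suppose that $h\in A$ annihilates $T(M)$. We must show $h\in J$. Let
$B\subset A$ be the unital subalgebra generated by the $t_{ij}$. By
\eqref{eq_r1},
\[ h(m_{i_1}\ot\cdots\ot m_{i_d})=\sum_{j_1,\ldots,j_d}
   r(t_{i_1j_1}\cdots t_{i_dj_d}\ot h)\,m_{j_1}\ot\cdots\ot m_{j_d}, \]
so $r(B\ot h)=0$. Choose a finite-dimensional subcoalgebra
$D\subset A$ containing $h$. Again by \eqref{eq_r1},
\[ \lambda:A\to D^*,\qquad a\mapsto r(a\ot-)|_D, \]
is an algebra map. The matrix $X=(\lambda(t_{ij}))$ is invertible in
the finite-dimensional algebra $\operatorname{Mat}_n(D^*)$, with
inverse $(\lambda(S(t_{ij})))$. Its minimal polynomial over $k$ has
nonzero constant term, so $X^{-1}\in k[X]$. Hence all
$\lambda(S(t_{ij}))$ lie in $\lambda(B)$, and $\lambda(A)=\lambda(B)$.
Evaluating at $h$ gives $r(A\ot h)=r(B\ot h)=0$.
\end{proof}

\section{When does a matrix generate a pointed bialgebra?}
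\label{sect_pointed}

The next lemma is a variant of the criterion used in
\cite{Radford,Ufer}. We prove it directly, without wedge products or
the coradical filtration.

\begin{lem}\label{lem_pointed}
Let $K$ be a bialgebra with elements $t_{ij}$ that satisfy
\eqref{eq_matrix} and vanish for $i>j$. Suppose that the grouplike
elements $t_{ii}$ are invertible, and that the $t_{ij}$ and
$t_{ii}^{-1}$ generate $K$ as an algebra. Then $K$ is pointed, and
$G(K)$ is the group $\Gamma$ generated by the $t_{ii}$.
\end{lem}

\begin{proof}
Give $t_{ij}$, for $i\le j$, the weight $j-i$, and give $t_{ii}^{-1}$
the weight $0$. Let $K_p$ be the span of the words in these generators
of total weight at most $p$, with $K_{-1}=0$. Since
\[ \Delta(t_{ij})=t_{ii}\ot t_{ij}+\sum_{i<l\le j}t_{il}\ot t_{lj}, \]
every word $w$ of weight $p$ satisfies
$\Delta(w)\in g\ot w+K\ot K_{p-1}$ for some $g\in\Gamma$. So the $K_p$
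are left coideals, and $K_p/K_{p-1}$ is a sum of one-dimensional
comodules given by elements of $\Gamma$.

A simple left coideal $V$ of $K$ embeds in $K_p/K_{p-1}$, where $p$ is
minimal with $V\cap K_p\ne0$. Thus $V=kv$ with $\Delta(v)=g\ot v$ for
some $g\in\Gamma$, and $v=\eps(v)g$. Every simple subcoalgebra contains
such a $V$, and therefore equals $kg$.
\end{proof}

\section{The characterization of right triangular braidings}
\label{sect_triang}

We now apply the two lemmas to the braidings of \cite{UferPBW,Ufer}.

\begin{defn}
The braiding $c$ is \emph{right triangular} if for some basis
$m_1,\ldots,m_n$ there are nonzero scalars $\beta_{ip}$ with
\[ c(m_i\ot m_p)\in\beta_{ip}\,m_p\ot m_i+\sum_{j>i}M\ot m_j
   \qquad\text{for all } i,p. \]
Equivalently, $L_{ij}=0$ for $i>j$, and every $L_{ii}$ is invertible
and diagonal in this basis. A group \emph{acts diagonally} on $M$ if
$M$ has a basis of common eigenvectors for it.
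\end{defn}

\begin{thm}[Ufer]\label{thm_main}
For a rigid braided vector space $(M,c)$ the following conditions are
equivalent.
\begin{enumerate}
\item[(1)] The braiding $c$ is right triangular.
\item[(2)] The Hopf algebra $\Hred$ is pointed, and the group
$G(\Hred)$ is abelian and acts diagonally on $M$.
\item[(3)] The braiding $c$ is induced by a Yetter-Drinfeld structure
on $M$ over a pointed Hopf algebra $H$ for which $G(H)$ is abelian and
acts diagonally on $M$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. Take a basis as in the definition, and now write
$t_{ij}$ for the coefficients in $\Hred$. By \eqref{eq_matrix},
$t_{ij}$ acts on $M^{\ot0}=k$ as $\delta_{ij}$, and on $M^{\ot d}$,
$d\ge1$, as
\begin{equation}\label{eq_paths}
\sum_{i_1,\ldots,i_{d-1}}
 L_{i\,i_1}\ot L_{i_1i_2}\ot\cdots\ot L_{i_{d-1}\,j}.
\end{equation}
A summand vanishes unless $i\le i_1\le\cdots\le i_{d-1}\le j$. So
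$t_{ij}$ acts as zero if $i>j$, and $t_{ii}$ acts as the diagonal
matrix $L_{ii}^{\ot d}$. By Lemma \ref{lem_faithful}, $t_{ij}=0$ for
$i>j$, and the $t_{ii}$ commute.

The $t_{ii}$ are then grouplike, hence invertible. Inverting the
triangular matrix $(t_{ij})$ by back substitution shows that the
$S(t_{ij})$ lie in the algebra generated by the $t_{ij}$ and
$t_{ii}^{-1}$, which is therefore all of $\Hred$. By Lemma
\ref{lem_pointed}, $\Hred$ is pointed and the $t_{ii}$ generate
$G(\Hred)$. This group is thus abelian and acts diagonally on $M$.

$(2)\Rightarrow(3)$. Take $H=\Hred$.

$(3)\Rightarrow(1)$. Put $G=G(H)$, and let $N\subsetneq M$ be a
$G$-stable subcomodule. As $H$ is pointed, $M/N$ has a one-dimensional
subcomodule. So for some $g\in G$ the subspace
\[ Y=\{m\in M\mid\delta(m)\in g\ot m+H\ot N\} \]
is not contained in $N$. For $h\in G$, equation \eqref{eq_YD} gives
$\delta(hm)=hm_{(-1)}h^{-1}\ot hm_{(0)}$. Since $hgh^{-1}=g$, the space
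$Y$ is a $G$-submodule of $M$, and so it is spanned by common
eigenvectors. Choose one, say $m$, outside $N$. Then $N+km$ is again a
$G$-stable subcomodule.

Starting from $N=0$ we obtain in this way a basis
$m_n,m_{n-1},\ldots,m_1$ of common eigenvectors and elements
$g_i\in G$ with $\delta(m_i)\in g_i\ot m_i+\sum_{j>i}H\ot m_j$. In this
basis $L_{ij}=0$ for $i>j$, and $L_{ii}$ is the action of $g_i$, which
is invertible and diagonal.
\end{proof}

\begin{rem}
If $c$ is right triangular, then $c^\flat$ is block triangular with the
invertible transposes of the $L_{ii}$ on the diagonal, so $(M,c)$ is
rigid. Also, the proof of $(3)\Rightarrow(1)$ did not use rigidity.
Hence (1) and (3) are equivalent for every finite-dimensional braided
vector space.
\end{rem}

\section{$\Hred$ as an algebra of operators}
\label{sect_operators}

The proof of the theorem is complete. In this section we make its Hopf
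algebra explicit, and obtain $(1)\Rightarrow(3)$ a second time, without
Theorem \ref{thm_FRT}.

Let $c$ be right triangular. Let $\ell_{ij}\in\End(T(M))$ act by
\eqref{eq_paths} in positive degrees and by $\delta_{ij}$ in degree
zero. As above, $\ell_{ij}=0$ for $i>j$, and the $\ell_{ii}$ are
invertible and diagonal. Let $K\subset\End(T(M))$ be the algebra
generated by the $\ell_{ij}$ and the $\ell_{ii}^{-1}$.

\begin{prop}
The algebra $K$ is a Hopf algebra in which the $\ell_{ij}$ satisfy
\eqref{eq_matrix}. With its natural action on $M$ and the coaction
$\delta(m_i)=\sum_j\ell_{ij}\ot m_j$, it satisfies condition (3) of
Theorem \ref{thm_main}.
\end{prop}

\begin{proof}
For $v,w\in T(M)$ we have
$\ell_{ij}(vw)=\sum_l\ell_{il}(v)\ell_{lj}(w)$, and the
$\ell_{ii}^{-1}$ are algebra automorphisms. So for each $h\in K$ there
is an element $\Delta(h)\in K\ot K$ that acts on every
$M^{\ot a}\ot M^{\ot b}$ as $h$ acts on $M^{\ot(a+b)}$. It is unique,
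because $K\ot K$ acts faithfully on $T(M)\ot T(M)$. Hence $\Delta$ is
an algebra map, and so is the action $\eps:K\to k$ in degree zero. The
coalgebra axioms hold on the generators, so $K$ is a bialgebra.

By Lemma \ref{lem_pointed}, $K$ is pointed and $G(K)$ is the group
generated by the $\ell_{ii}$. This group is abelian and acts diagonally
on $M$. A linear map from a coalgebra to an algebra is convolution
invertible as soon as its restriction to the coradical is (Takeuchi's
lemma, \cite[Lemma 5.2.10]{Montgomery}). Applied to $\mathrm{id}_K$,
this gives an antipode.

It remains to check \eqref{eq_YD}. By \eqref{eq_paths},
\[ c_d\cdots c_2c_1(m\ot w)=m_{(-1)}w\ot m_{(0)}
   \qquad(m\in M,\ w\in M^{\ot d},\ d\ge0). \]
For $d=1$ this says that the induced braiding is $c$. For $d=2$ it
turns the braid equation $c_1(c_2c_1)=(c_2c_1)c_2$ into the statement
that $c$ commutes with every $\ell_{ij}$ on $M\ot M$. So $c$ is
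$K$-linear, and hence so is $c_d\cdots c_1$. This means that
\[ (h_{(1)}m)_{(-1)}h_{(2)}w\ot(h_{(1)}m)_{(0)}
   =h_{(1)}m_{(-1)}w\ot h_{(2)}m_{(0)} \]
for all $h\in K$, $m\in M$ and $w\in T(M)$. Since
$K\subset\End(T(M))$, equation \eqref{eq_YD} follows.
\end{proof}

\begin{rem}
By Lemma \ref{lem_faithful} and the proof of Theorem \ref{thm_main},
the action on $T(M)$ is an isomorphism of Hopf algebras $\Hred\to K$
sending $t_{ij}$ to $\ell_{ij}$.
\end{rem}

\end{document}
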